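# The asymptotic number of difference ascent sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zagier's formula gives the asymptotic number of ascent sequences. We prove its analogue for $d$-ascent sequences for every $d\ge1$, including weak ascent sequences. The growth constant $6/\pi^2$ persists, but a factor $n^{(d/2+o(1))\log n}$ appears, and the polynomial exponent is determined by a nonlinear recurrence. We also determine the growth constant when each letter may occur at most $r$ times. For $r=2$ it is $8/(3\pi^2)$, as conjectured by Conway, Conway, Elvey Price and Guttmann.

## 1. Introduction

Fix an integer $d\ge0$. A position $i$ of a word $a_1\dots a_n$ of positive integers is a *$d$-ascent* if $i=1$ or $a_i>a_{i-1}-d$. The word is a *$d$-ascent sequence* if each $a_i$ is at most one more than the number of $d$-ascents of $a_1\dots a_{i-1}$. Let $A_d(n)$ count these words.

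**Previous results.** The $A_0(n)$ are the Fishburn numbers [2]. Zagier [14] proved that
$$A_0(n)\sim \frac{12\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\;n!\,\Big(\frac6{\pi^2}\Big)^n\sqrt n .\tag{1}$$
Hwang and Jin [10] extended this to many families whose generating functions are similar sums of products.

The case $d=1$ was introduced by Bényi, Claesson and Dukes [1], who gave an exact count by length and number of weak ascents. General $d$ is due to Dukes and Sagan [5]. The numbers $A_d(n)$ also count $d$-Fishburn permutations, difference $d$ posets, modified $d$-ascent sequences, and families of matrices and matchings [3, 5, 15]. Cerbai, Claesson and Sagan [3] evaluated them for $n\le d+3$. For $d\ge1$, to my knowledge, no sum-of-products formula is known, and the only asymptotic information has been $A_0(n)\le A_d(n)\le n!$.

**New results.** For $d\ge1$, define power series $b,g$ and a decreasing positive sequence $(x_m)$ by
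$$b(y)=1+y\,b(y)^{d+1},\qquad g(y)=y\,b(y),\qquad x_0=\frac{d^d}{(d+1)^{d+1}},\qquad g(x_m)=x_{m-1}.$$
Put $w_m=1/x_m$.

**Theorem 1.** *Let $d\ge1$ and $N=6n/\pi^2$. As $n\to\infty$,*
$$A_d(n)\sim C_d\,(n-1)!\,\Big(\frac6{\pi^2}\Big)^n\,\frac{N^{\frac d2\log N+c_d+\frac12}}{(\log N)^{3/2}},$$
*where $c_d=\lim_{m\to\infty}(w_m-m-d\log m)$, and $C_d>0$ is given by (16).*

For $d=1$ the recurrence is the logistic map $x_m=x_{m-1}(1-x_{m-1})$ with $x_0=1/4$. Thus $c_1-1=1.76799\ldots$ is the classical constant of that map [6].

**Corollary 2.** *For $d\ge1$, the sequence $A_d(n)$ satisfies no nontrivial linear recurrence with polynomial coefficients.*

The enumeration of ascent sequences avoiding $111$ is listed as open in [3]. Conway, Conway, Elvey Price and Guttmann [4] conjectured from numerical data that the growth constant is $8/(3\pi^2)$. We prove this in a more general form. Let $A_d^{(r)}(n)$ count the $d$-ascent sequences in which no letter occurs more than $r$ times, and let $E_r(t)=\sum_{i=0}^r t^i/i!$.

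**Theorem 3.** *For $d\ge0$ and $r\ge2$,*
$$\lim_{n\to\infty}\Big(\frac{A_d^{(r)}(n)}{n!}\Big)^{1/n}=\frac1{\rho_r},\qquad \rho_r=\int_0^\infty\frac{\log E_r(t)}{E_r(t)-1}\,dt .$$
*In particular, $1/\rho_2=8/(3\pi^2)$.*

To prove Theorem 1, we cut a sequence at its $(m+1)$st non-ascent, with $m$ a power of $\log n$. Section 2 counts the initial parts, Section 3 counts their continuations, and Section 4 combines the counts. Section 5 proves Theorem 3.

**Conventions.** From now on *ascent* means $d$-ascent, and every other position is a *drop*. The *level* $k$ of a nonempty sequence is its number of ascents. All its letters are at most $k$. If its last letter is $\ell$, its *threshold* is $\theta=(\ell-d)_+$. Appending $a\in\{1,\dots,k+1\}$ sends the state $(k,\theta)$ to
$$(k,(a-d)_+)\ \text{ if }a\le\theta,\qquad (k+1,(a-d)_+)\ \text{ if }a>\theta.\tag{2}$$
For power series, $P\ll Q$ means $|[y^j]P|\le[y^j]Q$ for all $j$, and $\|P\|_r=\sum_j|[y^j]P|\,r^j$. Positive constants $c,C$ may depend on $d$ and may change from line to line. We write $\rho=\pi^2/6$.

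## 2. Sequences with few drops

Let $d\ge1$. Let $\mathcal A_m$ be the set of nonempty $d$-ascent sequences with exactly $m$ drops. Let $\beta_m(k)$ count those of level $k$, and put
$$B_m(y)=\sum_k\beta_m(k)y^k,\qquad \Pi_m=w_1\cdots w_m,\qquad \vartheta=1-d^{-2},$$
$$\kappa=b^{d-1}\big(d-(d-1)b\big),\qquad \chi=b^2/g'.$$
Both $\kappa$ and $\chi$ are $1+O(y^2)$.

The Fuss–Catalan series $b$ has radius of convergence $x_0$, and $b(x_0)=1+1/d$. It continues analytically to a larger disc slit along $[x_0,\infty)$, with a square-root singularity at $x_0$ [9, §VI.7].

### 2.1. The orbit

Let $I=[x_0,x_0+2\delta]$, with $\delta>0$ small. For $u\in I$, define $u_0=u$ and $g(u_m)=u_{m-1}$. Then
$$\frac1{u_m}-\frac1{u_{m-1}}=b(u_m)^d=1+d\,u_m+O(u_m^2).$$
These differences are at least $1$, and $1/u_m\sim m$ uniformly. The successive differences of $w_m-m-d\log w_m$ are $O(m^{-2})$, so
$$w_m-m-d\log w_m=c_d+O(1/m).\tag{3}$$
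Put $Y(w)=w\log w-w-\frac12\log w-\frac d2\log^2w$. Taylor's formula gives $Y(w_{m+1})-Y(w_m)=\log w_m+O(m^{-2}\log m)$. Hence
$$\Omega_d=\lim_{m\to\infty}w_0\cdots w_{m-1}\,e^{-Y(w_m)}\tag{4}$$
exists and is positive.

By the chain rule,
$$D_m(u):=-\frac{\partial}{\partial u}\frac1{u_m}=u^{-2}\prod_{j=1}^m\chi(u_j).$$
This converges uniformly on $I$ to a positive continuous function. Let $r_m$ be the orbit of $r_0=x_0+\delta$. Then $w_m-1/r_m\asymp\delta$, uniformly in $m$. For small fixed $\delta$ we therefore have
$$x_me^{c/m}\le r_m\le x_{m-1}e^{-c/m}\quad(m\ge1),\qquad \vartheta r_m\le x_m\quad(m\ge0).\tag{5}$$

### 2.2. Runs of ascents

A *walk* of length $j$ is an integer sequence $a_0,\dots,a_j$ with $a_i>a_{i-1}-d$ for $1\le i\le j$. It is *$k$-admissible* if $a_i\le k+i$ for all $i$.

The length generating function of $k$-admissible walks from $a\le k$ is $b^{k-a+d+1}$. Indeed, it depends only on $h=k-a$, and the system $V_h=1+y\sum_{i=0}^{h+d}V_i$ has the unique solution $V_h=b^{h+d+1}$.

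A *ruin walk* has $j\ge1$, $a_0,\dots,a_{j-1}\ge1$ and $a_j\le0$. Give it weight $g^jb^{-a_j}$. Let $U_{k,a}$ count the $k$-admissible walks from $a$ whose entries are all positive. Cutting at the first nonpositive entry gives, for $1\le a\le k$,
$$U_{k,a}=b^{k+d+1}\Big(b^{-a}-\sum g^jb^{-a_j}\Big),\tag{6}$$
where the sum is over $k$-admissible ruin walks from $a$.

For $0<y\le x_0$ put $v=1/b(y)$, so that $g=v^{d-1}(1-v)$. Consider the random walk whose increment is $i\ge1-d$ with probability $gv^i$. The weight of a ruin walk from $a$ is $v^a$ times its probability. We claim that
$$\Pr(\text{ruin from }a)\le\vartheta^a,\qquad (b-1)\sum_{\text{all ruin walks}}g^jb^{-a_j}=1-\kappa.\tag{7}$$
For $d=1$ there are no ruin walks and $\kappa=1$, so assume $d\ge2$.

Put $v_*=1-1/d$ and $g_*=v_*^{d-1}(1-v_*)$. Then $v_*\le\vartheta v$ and $g\le g(x_0)<g_*$. The random walk with parameter $v_*$ shows that
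$$\sum_{\text{ruin walks from }a}g_*^jv_*^{a_j}\le v_*^a.\tag{8}$$
Since $g^jv^{a_j}\le g_*^jv_*^{a_j}$, the first claim follows.

The left side of the second claim is the ruin probability under the initial law $(1-v)v^{a-1}$. We use the ballot theorem [12]: a random walk from $0$ with integer steps at most $1$ and mean step $\mu>0$ is positive at all positive times with probability $\mu$.

Take steps $1$ and $1-d$ with probabilities $v$ and $1-v$. To stay positive, this walk must begin with $d$ up-steps. From height $d$, observed after each down-step, it is our walk with the stated initial law. The survival probability is thus $v^{-d}(1-d(1-v))=\kappa$. This proves (7), and shows that $0<\kappa\le1$ on $[0,x_0]$.

**Lemma 4.** *With $k,\theta$ denoting the level and threshold of $\alpha$:*

(a) $B_m(x_m)\le\Pi_m$, *and hence* $\beta_m(k)\le\Pi_mw_m^k$;

(b) $\sum_{\alpha\in\mathcal A_m}r_m^k\,b(r_{m+1})^{-\theta}\le C(m+1)\Pi_m$;

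(c) $\|yB_m-\kappa\cdot(B_{m-1}\circ g)\|_{r_m}\le Cm\Pi_{m-1}$ *for $m\ge1$.*

*Proof.* Cutting at the last drop gives
$$B_0=yU_{1,1},\qquad B_m=\sum_{\alpha\in\mathcal A_{m-1}}y^k\sum_{a=1}^\theta U_{k,a}.$$
Define $\widetilde B_m\gg B_m$ by allowing the final walk to have nonpositive entries. Then
$$\widetilde B_0=b-1,\qquad y\widetilde B_m=\sum_{\alpha\in\mathcal A_{m-1}}y^k(b^k-b^{k-\theta})\ll B_{m-1}\circ g .$$
Induction gives $\widetilde B_m(x_m)\le\Pi_m$, proving (a).

The series $\sum_{\alpha\in\mathcal A_m}y^kb^{k-\ell+d+1}$ counts sequences $\alpha$ followed by an admissible walk from their last letter $\ell$. An object of level $k'$ counted by $\widetilde B_m$ arises in this way at most $k'$ times. So the series is $\ll y\widetilde B_m'$. At $y=r_{m+1}$ it is at most $\Pi_m\max_k k(r_{m+1}/x_m)^k\le C(m+1)\Pi_m$, by (5). Since $k-\theta\le k-\ell+d+1$, this proves (b).

By (6) and (7), the series in (c) equals
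$$\sum_{\alpha\in\mathcal A_{m-1}}g^k\Big(-b^{-\theta}+(b-1){\sum}'g^jb^{-a_j}\Big),$$
where $\sum'$ runs over ruin walks that start above $\theta$ or are not $k$-admissible. The series $g^kb^{-\theta}$ and all the weights have nonnegative coefficients. Under the initial law above, starting above $\theta$ has probability $v^\theta$. A non-admissible ruin walk visits a height above $k$, so these walks have total probability at most $\vartheta^k$. The norm is therefore at most
$$\sum_{\alpha\in\mathcal A_{m-1}}r_{m-1}^k\big(2b(r_m)^{-\theta}+\vartheta^k\big).$$
Now apply (a), (b) and (5). ∎

**Lemma 5.** *There is $\gamma_d>0$ with $\beta_0(k)\sim\gamma_dw_0^kk^{-3/2}$. Moreover, for small $\delta$,*
$$\beta_0(k)=\int_I\sigma(u)u^{-k}\,du+O\big((x_0+2\delta)^{-k}\big),$$
*where $\sigma$ is continuous and $\sigma(u)\sim\gamma_dx_0^{-3/2}\sqrt{u-x_0}\,/\,\Gamma(3/2)$ as $u\downarrow x_0$.*

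*Proof.* Regard $y$ and $b$ as independent variables in (6), with $g=yb$. By (8), the expression is analytic for $|yb|<g_*$. So each $U_{k,a}$ continues to a slit disc of radius larger than $x_0$, and near $x_0$ it is a convergent series in $\sqrt{x_0-y}$. Cauchy's formula gives the integral, with $\sigma(u)=\operatorname{Im}B_0(u+i0)/(\pi u)$.

It remains to show that the square-root term of $B_0$ is nonzero. By (6) and (8), the partial derivative of $U_{k,k}$ with respect to $b$ at $(x_0,b(x_0))$ is
$$(d+1)b(x_0)^d-O(k\vartheta^k).$$
This is positive for some fixed $k$. Then $[y^j]U_{k,k}\ge cw_0^jj^{-3/2}$ for large $j$. The prefix $12\dots k$ shows that $B_0\gg y^kU_{k,k}$, which completes the proof. ∎

### 2.3. The number of initial parts

Put
$$\Lambda_d=\gamma_d\,x_0^{3/2}\prod_{j\ge1}\kappa(x_j)\chi(x_j)^{-1/2}.$$
This product converges to a positive number.

**Proposition 6.** *If $m\to\infty$ and $k/(m\log m)\to\infty$, then*
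$$\beta_m(k)\sim\Lambda_d\,w_0\cdots w_{m-1}\,w_m^k\,(w_m/k)^{3/2}.$$
*For a fixed $\varepsilon>0$ depending only on $d$, all but a proportion $o(1)$ of these sequences have $\theta\ge\varepsilon k$.*

*Proof.* Define
$$Th=\frac{\kappa\cdot(h\circ g)-h(0)}y,\qquad e_u(y)=\frac1{1-y/u},\qquad \tau(u)=\frac{\kappa(u)g(u)}{u^2g'(u)}\le\frac1u .$$
We first show that, for some $\eta>0$,
$$\|Te_{g(u)}-\tau(u)e_u\|_{u+\eta}\le C\qquad(0<u\le x_1+\eta).\tag{9}$$
Since $g$ has positive coefficients, the divided difference $(g(u)-g(y))/(u-y)$ is nonzero for $|y|\le u\le x_1$. By compactness, it is bounded away from zero for $0\le u\le x_1+\eta$ and $|y|\le u+2\eta$, if $\eta$ is small. In this disc, $Te_{g(u)}$ has just one pole, with principal part $\tau(u)e_u$. The difference in (9) is thus analytic in the disc and uniformly bounded on its boundary. Cauchy's estimates give (9).

Take $\delta$ small enough that $u_m\le x_m+\eta$ for all $u\in I$ and all $m$. Write $B_m=S_m+R_m$, where
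$$S_m=\int_I\sigma(u)\,\tau(u_1)\cdots\tau(u_m)\,e_{u_m}\,du .$$
Lemma 5 gives $\|R_0\|_{r_0}<\infty$. By (9), $\|TS_{m-1}-S_m\|_{r_m}\le C\Pi_{m-1}$. Also
$$\|Th\|_{r_m}\le r_m^{-1}\|\kappa\|_{r_m}\|h\|_{r_{m-1}}\le(1+Cm^{-2})\,w_m\|h\|_{r_{m-1}}.$$
With Lemma 4(c), these estimates give
$$\frac{\|R_m\|_{r_m}}{\Pi_m}\le(1+Cm^{-2})\frac{\|R_{m-1}\|_{r_{m-1}}}{\Pi_{m-1}}+Cm .$$
Hence $\|R_m\|_{r_m}\le Cm^2\Pi_m$. By (5), $|[y^k]R_m|\le Cm^2\Pi_mw_m^ke^{-ck/m}$, which is negligible compared with the asserted main term.

Telescoping the product of the $\tau(u_j)$ gives
$$[y^k]S_m=\int_I\sigma(u)\,u^2\,\prod_{j=1}^m\kappa(u_j)\prod_{j=0}^{m-1}u_j^{-1}\;u_m^{-k}\,D_m(u)\,du .$$
Substitute $\zeta=w_m-1/u_m$. Then $d\zeta=D_m(u)\,du$ and $u_m^{-k}=w_m^k(1-\zeta/w_m)^k$. Also
$$e^{-C\zeta\log m}\le\prod_{j<m}(x_j/u_j)\le1.$$
As $\zeta\to0$ and $m\to\infty$, we have $u-x_0\sim\zeta x_0^2\prod_{j\ge1}\chi(x_j)^{-1}$. Now put $\zeta=sw_m/k$. Dominated convergence, with majorant $C\sqrt s\,e^{-s}$, gives the stated asymptotic formula.

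Finally, by Lemma 4(b) and (5), the number of sequences with $\theta<\varepsilon k$ is at most $Cm\Pi_mw_m^ke^{-(c-C\varepsilon)k/m}$. This is negligible for small $\varepsilon$. ∎

## 3. Continuations from a high level

Let $F_j(k,\theta)$ count the ways to append $j$ letters in state $(k,\theta)$. Let $\mathcal L$ be the operator that sums a function over the $k+1$ transitions (2). The series $H_{k,\theta}(z)=\sum_jF_j(k,\theta)z^j/j!$ satisfy
$$\partial_zH=\mathcal LH,\qquad H(0)=1.$$
We construct an approximate solution and control its error coefficient by coefficient.

Put $\lambda(p)=(e^p-1)/p$, and let $p(z)$ solve $p'=\lambda(p)$ with $p(0)=0$. Its inverse on the positive axis is $Z(p)=\int_0^p s\,ds/(e^s-1)$, and $Z(\infty)=\rho$.

**Lemma 7.** *For $j\ge1$, we have $[z^j]p(z)\ge c\rho^{-j}/j$.*

*Proof.* The differential equation shows that these coefficients are positive. By Pringsheim's theorem, the radius of convergence is $\rho$.

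On a ray $z=se^{i\phi}$ with $e^{i\phi}\ne1$, the quantity $s-Z(|p(z)|)$ is positive for $s>0$. It is nondecreasing because $|\lambda(p)|\le\lambda(|p|)$. So $p$ is bounded on the ray, and the differential equation continues it across $|z|=\rho$.

For large $\operatorname{Re}p$,
$$\rho-Z(p)=(p+1)e^{-p}\big(1+O(e^{-\operatorname{Re}p})\big).\tag{10}$$
Thus $-\log(\rho-Z(p))=p-\log(p+1)+o(1)$ is injective on a right half-plane, and its image contains a half-strip $\{\operatorname{Re}\ge C,\ |\operatorname{Im}|\le\pi\}$. Hence $p$ continues to a slit neighbourhood of $\rho$, where $p'(z)\sim1/(\rho-z)$. The transfer theorem [8] gives $[z^j]p'\sim\rho^{-j-1}$. ∎

For functions on $[0,1]$, define
$$\mathcal Kf(\xi)=e^{p\xi}\Big(\int_0^\xi e^{-p\eta}f(\eta)\,d\eta+e^p\int_\xi^1e^{-p\eta}f(\eta)\,d\eta\Big).$$
For a polynomial $P$, direct integration gives
$$\mathcal K(P-P'/p)=\lambda P+e^{p\xi}\big(P(0)-P(1)\big)/p .$$
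Put $\psi(\xi)=e^p\xi+\frac12p(\lambda+e^p)\xi(1-\xi)$. Take first $P=1$. Then take $P=-\lambda\xi+\frac12p(\lambda+e^p)\xi(1-\xi)$, for which $P-P'/p$ differs from $\psi$ by a constant. We obtain
$$\mathcal K1=\lambda,\qquad \mathcal K\psi-\lambda\psi=\lambda\Big[(\lambda+e^p)\big(\tfrac12-\xi\big)+\frac{e^{p\xi}-\lambda}p\Big].\tag{11}$$

With $p=p(z)$ and $\xi=\theta/k$, our approximate solution is
$$G_{k,\theta}(z)=We^{(k-\xi)p}\Big(\lambda+\frac{\psi(\xi)}k\Big),\qquad W=\exp\Big(\frac{dp^2+p+z}2\Big).$$
It has nonnegative coefficients.

**Lemma 8.** *There is an integer $\nu=\nu(d)\ge1$ such that, with*
$$\Psi_k(p)=\frac\nu k(1+p)^\nu e^{\nu p/k},\qquad \Gamma_k(p)=\Big(1+\frac1k\Big)\exp\Big(\int_0^p\Psi_k\Big)-1,$$
*we have $H_{k,\theta}-G_{k,\theta}\ll\Gamma_k(p(z))\,G_{k,\theta}$ for all $k\ge1$ and $0\le\theta\le k$.*

*Proof.* Write $O^*$ for any entire function of $p$ bounded on $\mathbb C$ by
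$$Ck^{-1}(1+|p|)^Ce^{(2+C/k)|p|},$$
uniformly in $k$ and $\theta$. Differentiation gives
$$\frac{\partial_zG}{We^{(k-\xi)p}}=k\lambda^2+\lambda\psi+\lambda^2\big(dp+\tfrac12-\xi\big)+\tfrac12\lambda+\lambda\lambda'+O^*.\tag{12}$$
With $f_h(\eta)=e^{-p\eta}(\lambda+\psi(\eta)/h)$, we also have
$$\frac{\mathcal LG}{We^{(k-\xi)p}}=e^{p\xi}\sum_{a=1}^{\theta}f_k\Big(\frac{(a-d)_+}k\Big)+e^{p(1+\xi)}\sum_{a=\theta+1}^{k+1}f_{k+1}\Big(\frac{(a-d)_+}{k+1}\Big).$$
Replace each $f_h((a-d)_+/h)$ by
$$\Big(h+\big(d-\tfrac12\big)p\Big)\int_{(a-1)/h}^{a/h}f_h .$$
By Taylor's formula at the midpoint, the error, including the prefactor, is $k^{-1}O^*$ for $a\ge d$ and $O^*$ for $a<d$. To check the exponential bound, note that each prefactor times $e^{-p\eta}$ has the form $e^{p\eta'}$ with $|\eta'|\le1+C/k$. Also $\lambda$, $\psi$ and the $\eta$-derivatives of $\psi$ are $O((1+|p|)e^{|p|})$.

The integral from the second sum begins at $\xi-\xi/(k+1)$. Its part below $\xi$ contributes $\lambda\xi e^p+O^*$. Therefore
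$$\frac{\mathcal LG}{We^{(k-\xi)p}}=k\lambda^2+\mathcal K\psi+\big(d-\tfrac12\big)p\lambda^2+\lambda\frac{e^p-e^{p\xi}}p+\lambda\xi e^p+O^*.\tag{13}$$
By (11) and the identities $p\lambda+1=e^p$ and $p\lambda'=e^p-\lambda$, the explicit terms of (12) and (13) agree.

Apply Cauchy's estimate for $[p^j]$ on the circle $|p|=j/(2+C/k)$. It shows that any $O^*$ function is $\ll C'k^{-1}(1+p)^{C'}e^{(2+C/k)p}$ for some integer $C'$. Since $e^p\ll(1+p)\lambda$, a large enough $\nu$ gives
$$\Delta:=\partial_zG-\mathcal LG\ll\lambda\Psi_kG$$
as series in $z$.

Fix $K$ and consider the states of level at least $K$. This set is closed under (2), and $\Psi_k\ll\Psi_K$ on it. Put $M=\Gamma_KG$. Since $\Gamma_K'=\Psi_K(1+\Gamma_K)$,
$$\partial_zM=\mathcal LM+\lambda\Psi_KG+\Gamma_K(\Delta+\lambda\Psi_KG).$$
The last term has nonnegative coefficients. On the other hand, $\partial_z(H-G)=\mathcal L(H-G)-\Delta$, and $|H-G|\le1/K\le M$ at $z=0$. Induction on the degree gives $H-G\ll M$. Take $K=k$. ∎

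From now until the end of Section 4, put
$$N=n/\rho,\qquad L=\log N,\qquad m=\lfloor L^{2\nu+20}\rfloor.$$
For $\sqrt m\le k\le m^2$, define $w=w(k)\in[1,k]$ and $q=q(k)\sim L$ by
$$k=wq,\qquad q=L-\log w .$$

**Proposition 9.** *Uniformly for $\sqrt m\le k\le m^2$, $0\le\theta\le k$ and $0\le j\le2m^2$,*
$$F_{n-j}(k,\theta)\sim\frac{e^{\rho/2}(n-1)!}{\rho^n\sqrt{2\pi k}}\,N^{k+1-j}\,w^{-k}\exp\Big(k+w+\frac{dq^2+q}2-\frac\theta w\Big).$$

*Proof.* Let $z=Z(q)$. Since $e^q=N/w$, equation (10) gives
$$\rho-z=\frac{k+w}N\big(1+O(w/N)\big),\qquad z^{-(n-j)}\sim\rho^{-(n-j)}e^{k+w}.$$
We apply Cauchy's formula on the circle $ze^{i\phi}$, with $\phi=x\sqrt k/n$. Write $G=e^{(k-1)p}V$, where $V$ has nonnegative coefficients. By Lemma 7,
$$p(z)-\operatorname{Re}p(ze^{i\phi})\ge c\sum_{s\ge1}\Big(\frac z\rho\Big)^s\frac{1-\cos s\phi}s=c\log\Big|\frac{\rho-ze^{i\phi}}{\rho-z}\Big|.$$
Hence, for $|\phi|\le\pi$,
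$$|G(ze^{i\phi})|/G(z)\le(1+cx^2/k)^{-ck}\le C/(1+x^2).\tag{14}$$

The differential equation for $p$ gives
$$(k-1)z\partial_zp=n+O(n/k),\qquad (z\partial_z)^2p\sim n^2/k^2,\qquad (z\partial_z)^3p=O(n^3/k^3).$$
By positivity of the coefficients, the last bound holds on the whole circle. Also $zV'/V=O(qn/k)$, so $V(ze^{i\phi})/V(z)=1+O(|x|q/\sqrt k)$. Thus, for fixed $x$,
$$e^{-i(n-j)\phi}\,G(ze^{i\phi})/G(z)\to e^{-x^2/2}.$$
Dominated convergence shows that the coefficient of degree $n-j$ in $G$ is asymptotic to
$$G(z)\,z^{-(n-j)}\frac{\sqrt k}{n\sqrt{2\pi}}.$$

On the circle, $|\Gamma_k(p)|\le\Gamma_k(q)=O(L^{\nu+1}/k)=o(1)$. By (14) and Lemma 8, the same asymptotic formula therefore holds for the coefficient of $H$. Finally substitute $(n-j)!\sim n!/n^j$ and
$$G(z)\sim e^{\rho/2}\,\frac Nk\Big(\frac Nw\Big)^k\exp\Big(\frac{dq^2+q}2-\frac\theta w\Big).\qquad∎$$

## 4. Proof of Theorem 1

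By Lemma 4(a), at most $(m+1)\Pi_mw_m^n=e^{O(n\log\log n)}$ sequences of length $n$ have at most $m$ drops. These are negligible. Cutting the others at drop number $m+1$ shows that they number $\sum_{k\le n-m-1}T_k$, where
$$T_k=\sum_{\substack{\alpha\in\mathcal A_m\\ \text{of level }k}}\ \sum_{a=1}^{\theta(\alpha)}F_{n-k-m-1}\big(k,(a-d)_+\big).$$
Put
$$X=(n-1)!\,\rho^{-n}N^{-m},\qquad q_*=L-\log w_m,\qquad k_*=w_mq_*\sim mL.$$

**The range $\sqrt m\le k\le m^2$.** Define $\Phi(k)=k\log(w_m/w)+k+w$, where $w=w(k)$. Since $dk/dw=q-1$,
$$\Phi'(k)=\log(w_m/w),\qquad \Phi''(k)=-\frac1{k-w}.$$
So $\Phi$ is concave, with maximum $\Phi(k_*)=k_*+w_m$.

Consider the window $|k-k_*|\le k_*^{3/5}$. Proposition 6 applies there, and $q^2-q_*^2\to0$. The sum $\sum_{a\le\theta}e^{-(a-d)_+/w}$ is always at most $(1+o(1))w$, and it is asymptotic to $w$ when $\theta\ge\varepsilon k$. Propositions 6 and 9 therefore give, uniformly in the window,
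$$T_k\sim e^{\rho/2}\Lambda_d\,X\,w_0\cdots w_m\,L^{-3/2}\,e^{(dq_*^2+q_*)/2}\,\frac{e^{\Phi(k)}}{\sqrt{2\pi k_*}}.$$
As $\Phi''\sim-1/k_*$ there, the sum over the window is asymptotic to
$$e^{\rho/2}\Lambda_d\,X\,w_0\cdots w_m\,L^{-3/2}\exp\Big(k_*+w_m+\frac{dq_*^2+q_*}2\Big).\tag{15}$$
This equals $X\Pi_me^{\Phi(k_*)+O(L^2)}$.

Outside the window, Lemma 4(a) and Proposition 9 give $T_k\le X\Pi_me^{\Phi(k)+O(L^2)}$. There $\Phi(k)\le\Phi(k_*)-ck_*^{1/5}$. Since $L^2=o(k_*^{1/5})$, these terms are negligible.

**The range $k<\sqrt m$.** Raising the level preserves every continuation, so we may bound $F(k,\cdot)$ by $F(\lceil\sqrt m\rceil,\cdot)$. Proposition 9 and Lemma 4(a) bound the total contribution by $X\Pi_me^{O(L\sqrt m)}$. This is negligible because $\Phi(k_*)\sim mL$.

**The range $k>m^2$.** Use the values $w$, $q$ and $z=Z(q)$ belonging to level $m^2$. Lemma 8 gives $H_{k,\theta}(z)\le e^{kq+O(L^2)}$. With $j=k+m+1$, we have $(n-j)!\le(n-1)!\,(3/n)^{k+m}$ and $(\rho/z)^n\le e^{2m^2}$. Hence
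$$F_{n-j}(k,\theta)\le(n-j)!\,z^{-(n-j)}H_{k,\theta}(z)\le X(C/w)^k.$$
Since $w\sim m^2/L$, the total contribution is at most $X\Pi_m\sum_{k>m^2}k(Cw_m/w)^k=o(X\Pi_m)$.

**Conclusion.** Thus $A_d(n)$ is asymptotic to (15). Substituting $X$, $q_*$ and $k_*$ turns (15) into
$$e^{\rho/2}\Lambda_d\,\frac{(n-1)!}{\rho^nL^{3/2}}\,\Big(w_0\cdots w_{m-1}e^{-Y(w_m)}\Big)\exp\Big(\frac d2L^2+\big(w_m-m-d\log w_m+\tfrac12\big)L\Big).$$
Now (3), (4) and $L/m\to0$ prove Theorem 1, with
$$C_d=e^{\pi^2/12}\,\Omega_d\,\gamma_d\,x_0^{3/2}\prod_{j\ge1}\kappa(x_j)\chi(x_j)^{-1/2}.\qquad∎\tag{16}$$

For $d=1$, the numbers $\beta_0(k)$ are Catalan numbers, so $\gamma_1=\pi^{-1/2}$. Numerically, $C_1\approx0.146$.

*A consistency check.* For $d=0$ one has $g=y/(1-y)$ and $w_m=m+1$. The square-root singularity becomes a pole, and the analogue of Proposition 6 is $\beta_m(k)\sim m!\,(m+1)^k$. The calculation above then gives $\sqrt{2\pi}\,e^{\rho/2}(n-1)!\,\rho^{-n}N^{3/2}$. This is exactly Zagier's formula (1).

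**Proof of Corollary 2.** Let $A(z)=\sum_nA_d(n)z^n/n!$. Theorem 1 gives $\log A(x)\sim\frac d2\log^2(\rho-x)$ as $x\uparrow\rho$. Hence $|A(z)|\le\exp(C\log^2|\rho-z|)$ in a narrow sector at $\rho$ around the real axis.

A recurrence would give a linear differential equation for $A$ with polynomial coefficients. In a narrow sector, such an equation has a basis of solutions whose asymptotic expansions are the exponential of a polynomial in some $(\rho-z)^{-1/s}$, times a series in powers and logarithms [13; see also 7]. On a generic ray, our upper bound excludes every growing exponential. So $A$ is polynomially bounded on such rays on both sides of the axis. By the Phragmén–Lindelöf principle [11], it is polynomially bounded on the axis, a contradiction. ∎

## 5. Proof of Theorem 3

Fix $d\ge0$ and $r\ge2$. In this section all sequences obey the multiplicity bound, and $\mathcal L$, $F_j(\alpha)$ and $H_\alpha(z)$ refer to continuations obeying it. Constants may depend on $r$.

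For a sequence $\alpha$ of level $k$ and a letter $a\le k+1$, let $s_a$ be $r$ minus the number of occurrences of $a$. Let $M$ count the letters with $s_a>0$. The letter $k+1$ is unused, so $M\ge1$ and $F_j(\alpha)$ is nondecreasing in $j$.

Put $p=\log E_r(t)$, and let $t=t(z)$ solve $t'=\lambda(p)$ with $t(0)=0$. This solution blows up at $z=\rho_r$. Define
$$\omega_a=\frac{E_{s_a}'(t)}{E_{s_a}(t)},\qquad S=\sum_a\omega_a,\qquad \xi=\frac1S\sum_{a\le\theta}\omega_a,$$
$$Q_\alpha(z)=\sum_a\log E_{s_a}(t),\qquad h_\alpha(z)=e^{Q_\alpha(z)-p\xi}.$$
We have $1/(1+t)\le\omega_a\le1$ if $s_a>0$, and $\omega_a=0$ otherwise. All estimates below are uniform in $\alpha$, for $z$ in compact subsets of $[0,\rho_r)$.

**The generating function.** Appending $a$ multiplies $e^{Q_\alpha}$ by $\omega_a$, and by a further factor $e^p$ if $a>\theta$. The new value of $\xi$ is $S^{-1}\sum_{i\le a}\omega_i+O(1/M)$. A Riemann sum and (11) give
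$$\mathcal Lh/h=S\,\mathcal K1+O(1)=S\lambda+O(1).$$
Differentiation also gives $\partial_zh/h=S\lambda+O(1)$, and $h=1$ at $z=0$.

Let $\mathcal Ju=\int_0^z\mathcal Lu$, so that $H=\sum_j\mathcal J^j1$. For large $C$, the functions $U=e^{Cz}h$ and $u=e^{-Cz}h$ satisfy $U\ge1+\mathcal JU$ and $u\le1+\mathcal Ju$. Iterating gives $H\le U$ and $u\le H+\mathcal J^ju$.

For small $\delta>0$, the function $U_\delta(z)=U((1+\delta)z)$ satisfies $U_\delta\ge(1+\delta)\mathcal JU_\delta$. Also $u\le CU_\delta$, because $Q_\alpha$ is increasing. Hence $\mathcal J^ju\to0$, and
$$\log H_\alpha(z)=Q_\alpha(z)+O(1).\tag{17}$$
In particular, $H_\alpha$ converges for $z<\rho_r$. This proves the upper bound in Theorem 3.

**Many prefixes.** Start with $1,2,\dots,18$, and repeatedly append three distinct available letters in increasing order. At each resulting length $i$, the level is at least $2i/3$ and at most $i/2$ letters are exhausted. So $i/6\le M\le i+1$, and there are at least $ci^3$ choices for the next triple. We obtain at least $c^i\,i!$ such prefixes of each length $i\ge18$ divisible by $3$.

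**The lower bound.** Fix a small $\varepsilon>0$, and take one of these prefixes with $i=\varepsilon n+O(1)$. Then $zQ_\alpha'(z)=z\lambda S$ lies between $z\lambda M/(1+t)$ and $z\lambda M$. Since $r\ge2$, we have $\lambda/(1+t)\to\infty$ as $t\to\infty$. We can therefore choose $z$, in a compact subset of $(0,\rho_r)$ independent of $n$ and $\alpha$, such that
$$zQ_\alpha'(z)=\mu:=n-i-n^{2/3}.$$

Let $J$ take the value $j$ with probability $F_j(\alpha)z^j/(j!\,H_\alpha(z))$. The second derivative of $Q_\alpha(ze^s)$ is $O(n)$ near $s=0$. By (17), $\mathbb E\,e^{\pm(J-\mu)/\sqrt n}=O(1)$. So $|J-\mu|\le n^{2/3}$ with probability $1-o(1)$.

Some $j\in[n-i-2n^{2/3},\,n-i]$ therefore has $F_j(\alpha)\ge j!\,z^{-j}/n$. By monotonicity in $j$, and summing over the prefixes,
$$A_d^{(r)}(n)\ge c^i\,i!\,(n-i)!\,\rho_r^{-(n-i)}e^{-o(n)}.$$
Here $c$ does not depend on $\varepsilon$. Divide by $n!$, take $n$th roots, and let $n\to\infty$ and then $\varepsilon\to0$. This proves the lower bound.

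For $r=2$, substitute $t=2x/(1-x)$. Then $E_2(t)=(1+x^2)/(1-x)^2$ and $dt/(E_2-1)=dx/x$, so
$$\rho_2=\int_0^1\frac{\log(1+x^2)-2\log(1-x)}x\,dx=\frac{\pi^2}{24}+\frac{\pi^2}3=\frac{3\pi^2}8.\qquad∎$$
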